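\documentclass{article}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{{\bf Block Model of Inergodic Spin Glass at All Temperatures:
Metastable States, Barriers and Slow Dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block model of Ising spin glass, solved by Timonin at $T=0$ and near the
transition, is solved here at every temperature and field for any number
$N_b\ge3$ of blocks. All metastable states and the lowest barriers between
them are found, and it is shown that exactly $N_b$ first order transitions
occur in a field at every temperature below the critical one. For temperature
and field varying on a time scale exponential in the block size, it is proved
that Glauber dynamics reverses the blocks one at a time at explicitly
determined fields. The hysteresis loop and the field-cooled, zero-field-cooled
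and remanent magnetizations are thus derived from the spin dynamics, together
with their dependence on the duration of the experiment.
\end{abstract}

\section{Introduction}

The mean-field theory of spin glasses \cite{EA,SK,AT,Parisi} deals mainly with
the Gibbs state. The quantities measured below the freezing point depend on
the history of a sample \cite{BY}. To compute them one has to know the
metastable states, the barriers between them, and where the system goes when
it leaves one of them.

Timonin \cite{T99} proposed a model in which such questions can be asked
precisely. It consists of $N_b$ ferromagnetic blocks with an infinite-range
antiferromagnetic coupling. He found its metastable states at $T=0$ and, from
the quartic expansion of the potential, near the transition. Related Landau
potentials were studied in \cite{T01,T08,T07}. The irreversible processes were
described there by two rules, stated in \cite{T07} without proof: a state is
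kept until it loses stability, and it is then replaced by the state of nearest
magnetization. These rules led to the prediction that cooling in a vanishing
field leaves two thirds of the blocks polarized along it \cite{T07}.

The rigorous theory of block Ising models includes the zero-field equilibrium
states of two blocks \cite{BRS} and limit theorems for general blocks
\cite{KLSS}. Closer to our subject are systems of identical bistable units
with a global constraint, which model shape memory alloys \cite{PT}, battery
electrodes \cite{DGH} and modular proteins \cite{BCP}. Their branches of
stable states, sequential switching and states with one unit in the spinodal
region are well known. For quartic wells with the sum of coordinates fixed at
zero, Berglund and Dutercq \cite{BD} found the minima, the saddles and the
paths joining them. Rate-independent hysteresis was derived for a noiseless
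chain in \cite{MT}, and for a Fokker--Planck equation describing infinitely
many units in \cite{HNV}. The general idea that an exponentially slow drive
makes a metastable system follow a deterministic law is due to Freidlin
\cite{Fr}. None of these works gives the landscape of the block model with the
full Ising entropy in a field, or the response of its spin dynamics to changes
of temperature and field.

Here we obtain both, for all $N_b\ge3$ and without expansion in any parameter.
The results are statements (A)--(D) below. The statics rests on a sum rule for
the three roots of the molecular field equation, which replaces the algebra of
cubic equations used in \cite{T99,BD}. The dynamics needs in addition an
invariant region of the kinetic equations, which excludes avalanches.

\section{Hamiltonian of the model and its metastable states.}

There are $N=kN_s$ Ising spins forming $k\equiv N_b$ blocks of $N_s$ spins.
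Let $m_\alpha$ be the magnetization per spin of block $\alpha$ and
$m=k^{-1}\sum_\alpha m_\alpha$. The Hamiltonian of \cite{T99} is
\begin{equation}\label{ham}
{\cal H}=-\frac N2Jm^2-\frac{N_s}2J_1\sum_{\alpha=1}^k(m_\alpha-m)^2-NHm .
\end{equation}
We consider the glass case $0\le J<J_1$ with $k\ge3$, and put
\[
K=J_1-J,\qquad \kappa=K/k,\qquad\mbox{so that}\quad 0<3\kappa\le J_1 .
\]
All results hold for each value of the random exchange $J_1$, so no averaging
is needed. The limit $N_s\to\infty$ is taken at fixed $k$.

By Stirling's formula, the Gibbs weight of
${\bf m}=(m_1,\dots,m_k)$ is proportional to
$\exp[-N_s\Phi/T+O(\ln N_s)]$, uniformly in ${\bf m}$, where
\begin{equation}\label{phi}
\Phi({\bf m})=\sum_\alpha f(m_\alpha)+\frac\kappa2\Sigma^2-H\Sigma,\qquad
\Sigma=km,
\end{equation}
\[
f(x)=TI(x)-\frac{J_1}2x^2,\qquad
I(x)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x).
\]
Metastable states are the local minima of $\Phi$. With
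$g(x)=f'(x)=T\artanh x-J_1x$, the internal field $u=H-Km$ and
$d_\alpha=g'(m_\alpha)$, we have
\begin{equation}\label{der}
\frac{\partial\Phi}{\partial m_\alpha}=g(m_\alpha)-u,\qquad
\frac{\partial^2\Phi}{\partial m_\alpha\partial m_\beta}
=d_\alpha\delta_{\alpha\beta}+\kappa .
\end{equation}
Since $g(\pm1)=\pm\infty$, all minima lie inside the cube $[-1,1]^k$. For
$T\ge J_1$ the potential is strictly convex and has a single minimum, so from
now on $0<T<J_1$. We identify points that differ by a permutation, that is, we
work in the ordered region $m_1\ge\dots\ge m_k$. Spin reversal will often be
used to get one statement from another.

The function $g$ decreases on $(-s,s)$, $s=(1-T/J_1)^{1/2}$, and increases
outside it. Put $u_s=g(-s)>0$. The equation $g(x)=u$ has an increasing root
$x_+(u)\ge s$ for $u\ge-u_s$, an increasing root $x_-(u)=-x_+(-u)$ for
$u\le u_s$, and a decreasing root $x_0(u)\in[-s,s]$ for $|u|\le u_s$. We write
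$\ell=x_+(u_s)$ and $m_*=x_+(0)$.

Let $|u|<u_s$ and $G(z)=Tz-J_1\tanh z-u$. The real zeros of $G$ are
$z_i=\artanh x_i(u)$, and $dz_i/du=1/G'(z_i)$. Take the rectangle
$|{\rm Re}\,z|\le L$, $|{\rm Im}\,z|\le\pi$ with large $L$. On its horizontal
sides $G(\xi\pm i\pi)=G(\xi)\pm i\pi T$, and on its right and left sides
${\rm Re}\,G$ is positive and negative respectively. So $G$ winds once around
the origin along the boundary. It has two simple poles $\pm i\pi/2$ inside,
hence exactly three zeros, which are the $z_i$. Integrate $1/G$ along the
boundary and let $L\to\infty$. The vertical sides drop out, and
\[
\sum_i\frac{dz_i}{du}=T\int_{-\infty}^\infty\frac{d\xi}{G(\xi)^2+\pi^2T^2}.
\]
As $J_1x_i=Tz_i-u$, we arrive at the sum rule
\begin{equation}\label{sum}
3+J_1\left(x_+'+x_0'+x_-'\right)
=T^2\int_{-\infty}^\infty\frac{d\xi}{G(\xi)^2+\pi^2T^2}>0 .
\end{equation}
In particular,
\begin{equation}\label{key}
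1+\kappa\left(x_+'+x_0'+x_-'\right)>0 .
\end{equation}

A minimum cannot have two coordinates in $(-s,s)$, since the Hessian would be
negative on the difference of the corresponding unit vectors. Therefore every
minimum lies on one of the curves
\[
\Gamma_j(y)=\big(\underbrace{x_+,\dots,x_+}_{j-1},\,y,\,
\underbrace{x_-,\dots,x_-}_{k-j}\big),\qquad x_\pm=x_\pm(g(y)),\quad
j=1,\dots,k .
\]
Here $-\ell\le y\le\ell$, the range being extended down to $-1$ for $j=1$ and
up to $1$ for $j=k$. The point $\Gamma_j(y)$ is stationary exactly when
\begin{equation}\label{hj}
H=h_j(y)\equiv p_j(g(y))+\kappa y,\qquad
p_j(v)=v+\kappa\left[(j-1)x_+(v)+(k-j)x_-(v)\right].
\end{equation}
The function $p_j$ is strictly increasing, so $h_j$ increases for $|y|\ge s$.
For $|y|<s$ put $y=x_0(u)$. Then $h_j'(y)$ has the sign opposite to that of
\[
D_j(u)=1+\kappa\left[(j-1)x_+'+x_0'+(k-j)x_-'\right].
\]
If $1<j<k$, then $D_j>0$ by Eq.~(\ref{key}). Let $j=k$ and note that
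$x_i'=1/g'(x_i)$, where $g'$ is even and increases with $|x|$. For $u\le0$ this
gives $x_+'\ge x_-'$, so again $D_k>0$, because $k-1\ge2$. For $u>0$ both
$x_+'$ and $x_0'$ strictly decrease, the latter to $-\infty$. So $D_k$ changes
sign exactly once. The case $j=1$ follows by spin reversal.

Thus $h_j$ increases up to a point $a_j$, decreases with $h_j'<0$ on
$(a_j,b_j)$, and increases after $b_j$. We have $a_j=-s$ for $j<k$ and $b_j=s$
for $j>1$, while $a_k=-b_1\in(-s,0)$ is fixed by $D_k=0$. Denote the extreme
values by $H_j^+=h_j(a_j)$ and $H_j^-=h_j(b_j)<H_j^+$. Explicitly,
\begin{equation}\label{Hpm}
H_j^+=u_s+\kappa\left[(j-1)\ell-(k-j+1)s\right]\quad(j<k),\qquad
H_j^-=-H_{k+1-j}^+ .
\end{equation}
For $j<k$,
\[
H_{j+1}^+\ge h_{j+1}(-s)=h_j(\ell)=H_j^++\kappa(\ell+s).
\]
So both sequences $H_j^\pm$ increase. This relation and its mirror image also
show that for $H_j^-<H<H_j^+$ Eq.~(\ref{hj}) has exactly three roots
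$y_L<y_P<y_R$, all interior to the range of $y$. Two of them merge at either
end of this interval of fields.

For $H_j^-\le H\le H_j^+$ we now join these stationary points by a path. Give
block $j$ the magnetization $y\in[y_L,y_R]$, and give the others the values
$x_+(v)$ and $x_-(v)$ as on $\Gamma_j$, but with $v=v_j(y)$ determined by
$p_j(v)=H-\kappa y$. This equation is solvable at both ends of the interval,
hence everywhere on it, and $v_j$ strictly decreases. The internal field on
the path equals $v_j(y)$, so Eq.~(\ref{der}) gives
\begin{equation}\label{path}
\frac{d\Phi}{dy}=g(y)-v_j(y),\qquad
{\rm sign}\,\frac{d\Phi}{dy}={\rm sign}\left[h_j(y)-H\right].
\end{equation}
The potential rises from $y_L$ to $y_P$ and falls from $y_P$ to $y_R$. At
$H=H_j^\pm$ it strictly decreases along the path from the double root. Hence
$\Gamma_j(a_j)$ and $\Gamma_j(b_j)$ are never local minima.

The remaining stationary points on the curves are classified by their Hessian.
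If all $|m_\alpha|>s$, it is positive definite. Such a {\it regular} state has
$n$ blocks at $x_+(u)$ and $k-n$ blocks at $x_-(u)$, where $u$ is the unique
root of
\begin{equation}\label{eta}
H=\eta_n(u)\equiv u+\kappa\left[nx_+(u)+(k-n)x_-(u)\right].
\end{equation}
Otherwise one coordinate $m_j=y$ lies in $[-s,s]$ and all other $d_\alpha$ are
positive. The Hessian then has a positive definite principal submatrix of
order $k-1$, and its determinant is $h_j'(y)\prod_{\alpha\ne j}d_\alpha$. The
point is a minimum if $h_j'>0$ and a saddle of index one if $h_j'<0$. Putting
$H_0^-=-\infty$ and $H_{k+1}^+=\infty$, we have proved the following.

\medskip\noindent
{\bf(A)} {\it Up to permutations, the local minima of $\Phi$ are the points
$M_n$, $n=0,\dots,k$, where $M_n$ exists exactly for $H_n^-<H<H_{n+1}^+$. It
is the regular state of Eq.~(\ref{eta}), continued for $n=k-1$ by
$\Gamma_k(y)$, $-s\le y<a_k$, and for $n=1$ by $\Gamma_1(y)$, $b_1<y\le s$.
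All these minima are nondegenerate. Whenever $M_{j-1}$ and $M_j$ both exist,
they are $\Gamma_j(y_L)$ and $\Gamma_j(y_R)$, and the path (\ref{path}) joins
them over the saddle $P_j=\Gamma_j(y_P)$.}
\medskip

Each $M_n$ represents $\binom kn$ states, and all $2^k$ of them coexist exactly
when $|H|<u_s-Ks$. The two continuations lie outside the stability band
$|u|<u_s$ of \cite{T99}: a single reversed block is held inside the spinodal
interval by the other blocks. The condition $J\ge0$ has entered only through
$3\kappa\le J_1$. Some such restriction is necessary, since for three blocks
with a stronger coupling $\kappa$ the partially disordered state
$(m_*,0,-m_*)$ can be stable \cite{Mek}.

\section{Barriers between metastable states.}

Let $u^*$ and $\Sigma^*$ be the internal field and the sum of the coordinates
at $P_j$, and let $\varphi(x)=f(x)-u^*x$. Completing the square in
Eq.~(\ref{phi}), we get
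\begin{equation}\label{square}
\Phi({\bf m})-\Phi(P_j)=\sum_\alpha\left[\varphi(m_\alpha)
-\varphi(P_{j,\alpha})\right]+\frac\kappa2(\Sigma-\Sigma^*)^2 .
\end{equation}
The function $\varphi$ has its local maximum at $y_P=x_0(u^*)$. Its unique
minimum to the right of $y_P$ is $x_+(u^*)$, and to the left it is $x_-(u^*)$.
At an ordered point with $m_j=y_P$ the first $j-1$ coordinates are not less
than $y_P$ and the last $k-j$ are not greater. So every term in
Eq.~(\ref{square}) is nonnegative there, and all vanish only at $P_j$. By (A),
the states $M_n$ with $n<j$ have $m_j<y_P$ and those with $n\ge j$ have
$m_j>y_P$. The existing states form an interval of values of $n$, because
$H_j^\pm$ increase. Together with the paths (\ref{path}) this gives:

\medskip\noindent
{\bf(B)} {\it The saddle $P_j$ is the unique minimum of $\Phi$ on the surface
$m_j=y_P$, which separates the states with $n<j$ from those with $n\ge j$. The
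least height of a path from $M_n$ to $M_{n'}$, $n<n'$, is
$\max_{n<j\le n'}\Phi(P_j)$.}
\medskip

So the landscape is a linear chain, with the barriers
\begin{equation}\label{bar}
\begin{split}
B_j^\uparrow&=\Phi(P_j)-\Phi(M_{j-1})=\int_{y_L}^{y_P}(g-v_j)\,dy,\\
B_j^\downarrow&=\Phi(P_j)-\Phi(M_j)=\int_{y_P}^{y_R}(v_j-g)\,dy .
\end{split}
\end{equation}
On a stationary branch $d\Phi/dH=-\Sigma$. Since $v_j$ decreases,
$\Sigma(M_{j-1})<\Sigma(P_j)<\Sigma(M_j)$. Hence $B_j^\uparrow$ decreases with
$H$ and vanishes at $H_j^+$, while $B_j^\downarrow$ increases from zero at
$H_j^-$. They are equal at a unique field $H_j^0$.

Let us compare them with the barrier of an isolated block in a field $w$,
\[
B_0(w)=\int_{x_-(w)}^{x_0(w)}[g(y)-w]\,dy,\qquad |w|\le u_s,
\]
which strictly decreases to $B_0(u_s)=0$. Let $M_n$ be regular, with internal
field $w$, $|w|<u_s$. On the path from $M_{n-1}$ to $M_n$ we have $v_n>w$.
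Also $y_P<s$, and to the left of $s$ the function $g-w$ is positive only on
$(x_-(w),x_0(w))$. Therefore $B_n^\uparrow<B_0(w)$. On the path from $M_n$ to
$M_{n+1}$ we have $y_L=x_-(w)$ and $v_{n+1}<w$. Then $g(y_P)<w$, so that
$y_P>x_0(w)$ and $B_{n+1}^\uparrow>B_0(w)$. Adding the mirror inequalities, we
obtain
\begin{equation}\label{comp}
B_n^\uparrow<B_0(w)<B_{n+1}^\uparrow,\qquad
B_{n+1}^\downarrow<B_0(-w)<B_n^\downarrow ,
\end{equation}
each inequality being valid when the saddle involved exists. The same estimate
with $v_j\ge-u_s$ shows that no barrier exceeds $B_0(-u_s)$, which tends to
zero as $T\to J_1$.

For $\lambda>0$ define the switching fields
\begin{equation}\label{sw}
\begin{split}
H_j^\uparrow&=\min\{H\in[H_j^0,H_j^+]:\ B_j^\uparrow\le\lambda T\},\\
H_j^\downarrow&=\max\{H\in[H_j^-,H_j^0]:\ B_j^\downarrow\le\lambda T\}.
\end{split}
\end{equation}
They lie strictly between $H_j^-$ and $H_j^+$, and by the implicit function
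theorem they are locally Lipschitz in $T$. Define also $u_c\in[0,u_s)$ by
\begin{equation}\label{uc}
B_0(u_c)=\lambda T\ \mbox{ if }B_0(0)>\lambda T,\qquad u_c=0\ \mbox{ otherwise}.
\end{equation}

Take $H=\eta_n(u_c)$, so that $M_n$ is regular with $w=u_c$. If $P_n$ exists,
Eq.~(\ref{comp}) gives $B_n^\uparrow<\lambda T$ and
$B_n^\uparrow<B_n^\downarrow$, whence $H>H_n^\uparrow$. If it does not, then
$H\ge H_n^+>H_n^\uparrow$. If $P_{n+1}$ exists, Eq.~(\ref{comp}) gives
$B_{n+1}^\uparrow>\lambda T$ when $u_c>0$ and
$B_{n+1}^\uparrow>B_{n+1}^\downarrow$ when $u_c=0$. In both cases
$H<H_{n+1}^\uparrow$. If it does not, then
$H\le H_{n+1}^-<H_{n+1}^\uparrow$. Thus
\begin{equation}\label{inter}
\eta_{j-1}(u_c)<H_j^\uparrow<\eta_j(u_c),\qquad
\eta_{j-1}(-u_c)<H_j^\downarrow<\eta_j(-u_c).
\end{equation}
In particular, both sequences of switching fields strictly increase with $j$.

\section{Thermodynamics at arbitrary temperature.}

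The parameters of any metastable state follow by differentiating
$g(m_\alpha)=H-Km$. Let a bar denote the average over blocks, and
$z_\alpha=\artanh m_\alpha$. The Edwards--Anderson parameter, entropy,
susceptibility and heat capacity are
\[
q=\overline{m_\alpha^2}-m^2,\qquad S=\ln2-\overline{I(m_\alpha)},\qquad
\chi=\frac{\overline{1/d}}{1+K\,\overline{1/d}},
\]
\[
C=T\left[\overline{z^2/d}
-\frac{K\left(\overline{z/d}\right)^2}{1+K\,\overline{1/d}}\right].
\]
With Eq.~(\ref{eta}), or Eq.~(\ref{hj}) on the two continuations, these give
each state in closed parametric form.

For large $\lambda$ we have $u_c=0$ and $H_j^\uparrow=H_j^0$. With
$\Delta_n=2n/k-1$, Eq.~(\ref{inter}) then becomes
\begin{equation}\label{eq}
Km_*\Delta_{j-1}<H_j^0<Km_*\Delta_j .
\end{equation}
The difference $\Phi(M_j)-\Phi(M_{j-1})=B_j^\uparrow-B_j^\downarrow$ has the
sign of $H_j^0-H$, and the $H_j^0$ increase. So $\Phi(M_n)$ first decreases
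and then increases with $n$, and we obtain:

\medskip\noindent
{\bf(C)} {\it For every $0<T<J_1$ the equilibrium state is $M_n$ when
$H_n^0<H<H_{n+1}^0$ (with $H_0^0=-\infty$, $H_{k+1}^0=\infty$). There are
exactly $k$ transitions in the field. All are of first order, each reverses
one block, and the transition lines do not meet or end at any $0<T<J_1$.}
\medskip

The restriction $k\ge3$ matters here, since two blocks form a mean-field
metamagnet, which has a line of continuous transitions \cite{KC}. The
Almeida--Thouless field of the model, above which the equilibrium state is
homogeneous, is $H_{AT}=H_k^0$. By Eq.~(\ref{eq}),
\[
(1-2/k)Km_*<H_{AT}<Km_*,\qquad m_*=\tanh(J_1m_*/T).
\]
The equilibrium magnetization increases with $H$ and equals $H/K$ at each of
the fields $Km_*\Delta_n$. Hence $|m_{eq}-H/K|\le2m_*/k$ for $|H|\le Km_*$. In
this range $u\to0$ as $k\to\infty$, and
\begin{equation}\label{large}
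m_{eq}=H/K,\qquad q_{eq}=m_*^2-H^2/K^2,\qquad S_{eq}=\ln2-I(m_*).
\end{equation}
The leading results of \cite{T99} at $T=0$ and near the transition correspond
to $m_*=1$ and $m_*^2\approx3(J_1/T-1)$.

\section{Slow nonequilibrium processes.}

Let each spin flip at the Glauber rate $[1+\exp(\delta{\cal H}/T)]^{-1}$,
where $\delta{\cal H}$ is the change of energy. Let $T(t)\in(0,J_1)$ and
$H(t)$, $0\le t\le1$, be Lipschitz functions, and let the physical time be
$te^{\lambda N_s}$ with fixed $\lambda>0$. We assume that each of the functions
$H(t)-H_j^{\uparrow}(T(t))$ and $H(t)-H_j^{\downarrow}(T(t))$ has finitely many
zeros, all in $(0,1)$, and changes sign at each. Any protocol has this
property after almost any constant shift of the field.

Call the state $n$ {\it locked} if
\begin{equation}\label{lock}
H_n^\downarrow<H<H_{n+1}^\uparrow ,
\end{equation}
with $H_0^\downarrow=-\infty$, $H_{k+1}^\uparrow=\infty$. Starting from a
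locked $n(0)$, define $n(t)$ as follows. It is constant while it is locked. It
increases by one when $H$ reaches the upper bound in Eq.~(\ref{lock}), and
decreases by one when $H$ reaches the lower bound. By Eq.~(\ref{inter}) the
new state is locked just after each switch.

\medskip\noindent
{\bf(D)} {\it Suppose that the ordered block magnetizations at $t=0$ converge
to $M_{n(0)}$ as $N_s\to\infty$. Then at every $t>0$ other than a switching
time they converge in probability to $M_{n(t)}$, taken at $T(t)$, $H(t)$. If
$B_0(-u_s)<\lambda T$ at $t=0$, as is the case close to $T=J_1$, the same
holds for any initial configuration, $n(0)$ being the equilibrium state.}
\medskip

To show this we need two estimates and a property of the kinetic equations.
The ordered vector ${\bf m}(t)$ is a Markov chain on at most $(N_s+1)^k$
points. In physical time its total jump rate is at most $N$, and the rates of
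allowed jumps are bounded below by a positive constant. It satisfies detailed
balance with the weights
\[
\pi_t(x)=\exp[-N_sV_t(x)+O(\ln N_s)],\qquad V_t=\Phi/T,\qquad
|\partial_t\ln\pi_t|\le cN_s .
\]
Here and below $c$ denotes constants independent of $N_s$.

{\it Upper bounds.} Let ${\bf m}(t_1)=x$. Since $\pi_t$ is stationary for the
instantaneous rates, $e^{cN_s(t-t_1)}\pi_t/\pi_{t_1}(x)$ is a supersolution of
the master equation and bounds the distribution of ${\bf m}(t)$. Inserting
this bound in the probability flux into a point $x'\ne x$ and using detailed
balance, we also bound the mean number of jumps to $x'$. Thus, for
$t_1\le t\le t_1+\delta$,
\begin{align}
{\rm Prob}\,[{\bf m}(t)=x']&\le e^{N_s[V(x)-V(x')+c\delta+o(1)]},\label{up1}\\
{\rm Prob}\,[x'\mbox{ is visited before }t]
&\le e^{N_s[\lambda+V(x)-V(x')+c\delta+o(1)]},\label{up2}
\end{align}
where $V$ may be taken at any time of the interval. The number of points is
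polynomial in $N_s$, so summation over $x'$ does not change the exponents.

{\it Escape criterion.} Let $D$ be a set and $\epsilon>0$. Suppose that at
each $t\in[t_1,t_2]$, $t_1<t_2$, every $x\in D$ is joined to a point at
distance at least $\epsilon$ from $D$ by a path on which
$V_t\le V_t(x)+\lambda-\epsilon$. Then, from any starting point, the chain
leaves $D$ before $t_2$ with probability tending to one.

We use the method of Holley and Stroock \cite{HS}. Let $\pi_t\psi_t$ be the
distribution of the chain killed on leaving $D$, so that $\psi=0$ outside $D$.
Put $E=\sum\pi\psi^2$ and
${\cal E}=\sum\pi(x)r(x,x')[\psi(x)-\psi(x')]^2$, the last sum running over
the bonds, with jump rates $r$. The master equation gives
\[
dE/dt\le-2e^{\lambda N_s}{\cal E}+cN_sE .
\]
Round each of the given paths to the lattice and erase its loops. This changes
the bound on $V_t$ by $o(1)$ and leaves at most $(N_s+1)^k$ steps. The
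Cauchy--Schwarz inequality along the path from $x$, summed over $x$, gives
$E\le e^{N_s(\lambda-\epsilon+o(1))}{\cal E}$. So $E$ decays at a rate at
least $e^{\epsilon N_s/2}$ from a value at most $e^{cN_s}$. The survival
probability is at most $(E\sum\pi)^{1/2}$ and tends to zero.

{\it Absence of avalanches.} During a bounded physical time the block
magnetizations follow, with probability tending to one and uniformly in the
starting point, the equations
\begin{equation}\label{ode}
\dot m_\alpha=\tanh\frac{J_1m_\alpha+u}T-m_\alpha,\qquad u=H-\kappa\Sigma .
\end{equation}
This is Kurtz's law of large numbers \cite{Kurtz}: the drift is given by
Eq.~(\ref{ode}) up to $O(1/N_s)$, the martingale part has variance $O(1/N_s)$,
and Gronwall's inequality applies. The velocity $\dot m_\alpha$ has the sign
of $u-g(m_\alpha)$. Hence $\Phi$ strictly decreases outside stationary points.
The order of the coordinates is preserved. We claim that every solution
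starting close to $P_j$, with $m_j>y_P$ and $\Phi\le\Phi(P_j)$, converges to
$M_j$.

Such a starting point is not stationary, as $P_j$ is nondegenerate. So by (B)
the inequality $m_j>y_P$ holds at all later times and at all limit points. Fix
$w\in(u^*,u_s)$. Initially
\begin{equation}\label{inv}
u<w,\qquad m_1<x_+(w),\qquad m_{j+1}<x_-(w),
\end{equation}
the last condition being absent for $j=k$. As long as $u\le w$, the last two
inequalities persist by comparison with the scalar equation at $u=w$, for
which $x_\pm(w)$ are rest points. Suppose that $u$ reaches $w$ for the first
time. Since $y_P>x_0(w)$, every $m_\alpha$ then lies either in
$(x_0(w),x_+(w))$ or below $x_-(w)$, where $g<w$. All velocities are positive
and $\dot u<0$, a contradiction. So Eq.~(\ref{inv}) holds forever.

A limit point is therefore stationary, has its last $k-j$ coordinates equal to
$x_-(u)$, and has $y=m_j>y_P$. If $y\ge s$ or $j=1$, it lies on $\Gamma_j$ and
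must be $M_j$. Otherwise $y_P<y<b_j$. The first $j-1$ coordinates do not exceed
$x_+(u)$, so $H=u+\kappa\Sigma\le h_j(y)<H$, which is impossible. This proves
the claim.

We can now follow the chain through the protocol. Fix a time $t_0$ and write
$V=V_{t_0}$. A state written without an argument is taken at $t_0$.

{\it A locked state is kept.} Let $n$ be locked at $t_0$. Let $U$ be the
component of the set $\{V<V(M_n)+\lambda+\gamma\}$ containing $M_n$. For small
$\gamma>0$, $M_n$ is the unique lowest point of $\overline U$. Indeed, suppose
that $V(M_{n'})\le V(M_n)$ for some $n'>n$. Then
$H_{n+1}^0\le H<H_{n+1}^\uparrow$, so $B_{n+1}^\uparrow>\lambda T$, and (B)
keeps $M_{n'}$ outside $U$. The case $n'<n$ is symmetric.

Choose a ball $O$ around $M_n$ in which $V_t$ is strictly convex for $t$ near
$t_0$. On $\overline U\setminus O$ we have $V\ge V(M_n)+e_0$ with $e_0>0$.
Decrease $\gamma$ so that $\gamma<e_0/2$, and consider times with
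$|t-t_0|\le\delta$, where $\delta$ is small compared with $\gamma$. Then
$M_n(t)$ is the unique lowest point of $V_t$ in $\overline U$. By
Eq.~(\ref{up2}), a chain that is in $O'=O\cap\{V<V(M_n)+\gamma/2\}$ at some
moment stays in $U$ for the rest of this interval, with probability tending to
one.

Every point of $O$ is joined to $M_n(t)$ by a segment on which $V_t$
decreases. Every other point of $U$ is joined to it by a path in $U$ that rises
by at most $\lambda+\gamma-e_0+c\delta<\lambda$. Let $t$ be a fixed later time
and $A$ an arbitrarily small ball around $M_n(t)$. The escape criterion for
$D=U\setminus A$ shows that the chain visits $A$ in an arbitrarily short
interval before $t$. Apply Eq.~(\ref{up1}) from this visit. It shows that
$V_t({\bf m}(t))$ is arbitrarily close to $V_t(M_n(t))$, and hence
${\bf m}(t)\to M_n(t)$. By compactness the conclusion extends over any closed
time interval on which $n$ is locked.

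Now let $t_0$ be a switching time. By symmetry we may suppose that
$H=H_j^\uparrow$, $j=n+1$. Just before $t_0$ the chain is near $M_n$. Just
after $t_0$ we have $H>H_j^0$ and $B_j^\uparrow<\lambda T$. There are two
cases.

{\it Switching at the equilibrium field, $H(t_0)=H_j^0$.} By (C), $M_n$ and
$M_j$ are the only global minima of $V$. Both lie in the set $U$ defined above,
since $B_j^\uparrow\le\lambda T$. Repeat the preceding argument with two balls
of convexity, around $M_n$ and $M_j$. For $t$ slightly greater than $t_0$, the
unique lowest point is $M_j(t)$. From the ball around $M_n$ it is reached
through $M_n(t)$ and the path (\ref{path}), with a rise of at most
$B_j^\uparrow/T<\lambda$. The other paths are as before. Hence
${\bf m}(t)\to M_j(t)$.

{\it Switching with delay, $H(t_0)>H_j^0$.} Now $V(P_j)=V(M_n)+\lambda$, and
the state $j$ is already locked at $t_0$. Put
\[
Z_\gamma=\{m_j=y_P+\rho,\ V\le V(P_j)+\gamma\}.
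\]
By (B) and compactness, $Z_0$ lies arbitrarily close to $P_j$ if $\rho>0$ is
small. Fix $\rho$ so that the claim about Eq.~(\ref{ode}) applies to $Z_0$,
that $y_P+\rho<y_R$, and that $V>V(M_n)$ on the slab
$y_P\le m_j\le y_P+\rho$. By (B) and the monotonicity of $\Phi(M_{n'})$ for
$n'\le j$, the point $M_n$ is then the unique lowest point of
$\{m_j\le y_P+\rho\}$.

Let $U$ now be the component of $\{V<V(P_j)+\gamma,\ m_j<y_P+\rho\}$
containing $M_n$, and choose $O$, $e_0$, $\gamma$, $\delta$ as before. At times
slightly after $t_0$, each point of $U$ is joined to $M_j(t)$, which lies away
from $U$, by a path through $M_n(t)$ and $P_j(t)$. Its rise is at most the
larger of $B_j^\uparrow/T$ and $\lambda+\gamma-e_0+c\delta$, so it is less than
$\lambda$. Hence the chain leaves $U$ before any fixed $t>t_0$. By
Eq.~(\ref{up2}) it does not leave through the level $V=V(P_j)+\gamma$. So it
leaves within $O(1/N_s)$ of $Z_\gamma$.

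The compact set $Z_0$ lies in the open basin of the attractor $M_j$ of
Eq.~(\ref{ode}), and $Z_\gamma$ shrinks to $Z_0$ as $\gamma\to0$. Thus for
small $\gamma$ and $\delta$ there is a bounded physical time after which all
solutions starting near $Z_\gamma$ are well inside the neighbourhood $O'$
constructed for the locked state $j$. The chain follows them, and is then kept
at $M_j(t)$.

There are finitely many switches, so the first part of (D) is proved. For the
second part, all barriers are less than $\lambda T$ near $t=0$. Any point can
be joined to a local minimum not above it with an arbitrarily small rise, since
each component of an open sublevel set contains such a minimum. From there the
paths (\ref{path}) lead through successively lower minima to the equilibrium
state. So the argument for a locked state applies with $U$ equal to the whole
ordered region, whatever the initial configuration. This completes the proof.

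\section{Hysteresis loop and remanent magnetizations.}

For many blocks the law (D) becomes elementary. We have
$\eta_n(\pm u_c)=\pm H_c+H_w\Delta_n$, where
\begin{equation}\label{Hc}
H_c=u_c+\frac K2\left[x_+(u_c)+x_-(u_c)\right],\qquad
H_w=\frac K2\left[x_+(u_c)-x_-(u_c)\right].
\end{equation}
Let $[\,\cdot\,]_1$ denote truncation to the interval $[-1,1]$, and put
\[
\Delta_{\min}=\left[\frac{H-H_c}{H_w}\right]_1,\qquad
\Delta_{\max}=\left[\frac{H+H_c}{H_w}\right]_1 .
\]
Let $\Delta(t)$ stay between these bounds and move only when pushed by one of
them. This is the play operator of hysteresis theory \cite{KP}, and a law of
this form also appears in \cite{T07,MT,HNV}. The difference
$\Delta_{n(t)}-\Delta(t)$ can grow only when $n$ jumps up or when
$\Delta=\Delta_{\max}$. By Eqs.~(\ref{inter}) and (\ref{lock}) it is at most
$2/k$ at such moments. With the mirror argument we get
\begin{equation}\label{err}
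|\Delta_{n(t)}-\Delta(t)|\le2/k
\end{equation}
at all times, if this holds initially. In the rest of this section
$k\to\infty$. The magnetization is then $m=(H-u)/K$, where $u$ solves
Eq.~(\ref{eta}) with $n/k=(1+\Delta)/2$.

On the sides of the hysteresis loop $u=\pm u_c$. At every temperature they are
therefore the straight lines
\[
m=(H\mp u_c)/K ,
\]
and the loop closes at $|H|=u_c+Kx_+(u_c)$. It is open exactly below the
blocking temperature $T_\lambda$, the unique root of
\begin{equation}\label{Tb}
B_0(0)/T=\max_x\left[\frac{J_1x^2}{2T}-I(x)\right]=\lambda .
\end{equation}
As $T\to0$ we have $u_c\to J_1$, and the zero-temperature loop of \cite{T99} is
recovered.

Let $H>0$ and $\Delta_{eq}=[H/(Km_*)]_1$. Since Eq.~(\ref{eta}) is monotone in
$u$, we have $\Delta_{\min}\le\Delta_{eq}\le\Delta_{\max}$. The inequalities
are strict if $u_c>0$ and $\Delta_{eq}<1$. On cooling $\Delta_{eq}$ does not
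increase, so the lower bound never pushes. In zero field the value $\Delta=0$
is always allowed. For the zero-field-cooled, field-cooled, isothermal
remanent and thermo-remanent states we thus find
\begin{equation}\label{prot}
\begin{split}
\Delta_{ZFC}&=\max(0,\Delta_{\min}),\qquad\qquad\ \
\Delta_{FC}=\min_{T\le T'<J_1}\Delta_{\max}(T'),\\
\Delta_{IRM}&=\min(\Delta_{ZFC},H_c/H_w),\qquad
\Delta_{TRM}=\min(\Delta_{FC},H_c/H_w).
\end{split}
\end{equation}
For $T<T_\lambda$ and $0<H<Km_*$ it follows that
\[
\Delta_{ZFC}<\Delta_{eq}<\Delta_{FC}.
\]
So in this range the field-cooled state differs from the equilibrium one,
with which it was approximately identified in \cite{T99}.

Consider weak fields at fixed $T<T_\lambda$. For $T\le T'\le T_\lambda$ the
implicit function theorem applied to Eq.~(\ref{uc}) gives
$H_c\ge u_c\ge c\,(T_\lambda-T')$ with $c>0$. It also shows that $H_w$ is
Lipschitz there, with $H_w(T_\lambda)=Km_*(T_\lambda)$. For small enough $H$
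the minimum in Eq.~(\ref{prot}) is therefore attained at $T_\lambda$, and
\begin{equation}\label{weak}
\Delta_{FC}=\Delta_{TRM}=\frac H{Km_*(T_\lambda)} .
\end{equation}
The sample remembers the equilibrium polarization at the blocking temperature.

The result is different if $\lambda\to0$ first. Then $u_c\to u_s$ and
$3H_c-H_w\to3u_s+K(\ell-2s)$. Integrating the sum rule (\ref{sum}) from $0$ to
$u_s$ gives $3u_s+J_1(\ell-2s)>0$. Since $K\le J_1$, the limiting ratio
$H_c/H_w$ exceeds $1/3$ at all $T<J_1$. It tends to $1/3$ as $T\to J_1$, where
$\ell/s\to2$ and $u_s/s\to0$. Hence, at every $T<J_1$,
\begin{equation}\label{third}
\lim_{H\to+0}\lim_{\lambda\to0}\Delta_{FC}
=\lim_{H\to+0}\lim_{\lambda\to0}\Delta_{TRM}=\frac13 .
\end{equation}
This is the fraction $n/k=2/3$ predicted in \cite{T07} from a Landau potential.
In the block model it is exact at all temperatures. By Eq.~(\ref{weak}),
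however, it occurs only for this order of limits: at any fixed $\lambda>0$ the
remanence vanishes with the cooling field.

\section{Conclusions}

For three or more blocks, the potential of the model has the same structure in
the whole region $T<J_1$. Up to permutations, its minima form a chain in which
neighbours differ by one reversed block and are joined by an explicit saddle.
This extends the two limiting solutions of \cite{T99} to all temperatures and
adds the barriers, which were not found there.

The response to slow changes of temperature and field follows from the spin
dynamics. Of the two rules assumed in \cite{T07}, the passage to the nearest
state is proved here for every $\lambda>0$. The rule that a state survives up
to its stability limit is recovered as $\lambda\to0$. For $\lambda>0$ it is
replaced by the switching fields of Eq.~(\ref{sw}), through which the loop and
the remanence depend on the logarithm of the duration of the experiment.

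Our results concern quantities that are invariant under permutations of the
blocks, with $N_s\to\infty$ taken before $N_b\to\infty$. They do not cover
protocols of subexponential duration, in which several blocks may reverse
together, or blocks of unequal size. Whether the model approximates some
short-range spin glass, as asked in \cite{T99}, remains open.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf5}, 965 (1975).
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. {\bf35}, 1792
(1975).
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A {\bf11}, 983
(1978).
\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. {\bf43}, 1754 (1979).
\bibitem{BY} K. Binder and A. P. Young, Rev. Mod. Phys. {\bf58}, 801 (1986).
\bibitem{T99} P. N. Timonin, {\it Exactly solvable model of inergodic spin
glass}, cond-mat/9910398.
\bibitem{T01} P. N. Timonin, JETP {\bf92}, 1038 (2001); cond-mat/0004168.
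\bibitem{T08} P. N. Timonin, Eur. Phys. J. B {\bf64}, 125 (2008);
arXiv:0804.1713.
\bibitem{T07} P. N. Timonin, {\it Phenomenological theory of nonergodic
phenomena in dipole- and spin-glasses}, arXiv:0709.2064.
\bibitem{BRS} Q. Berthet, P. Rigollet and P. Srivastava, Ann. Statist.
{\bf47}, 1805 (2019); arXiv:1612.03880.
\bibitem{KLSS} H. Kn\"opfel, M. L\"owe, K. Schubert and A. Sinulis, J. Stat.
Phys. {\bf178}, 1175 (2020); arXiv:1902.02080.
\bibitem{PT} G. Puglisi and L. Truskinovsky, J. Mech. Phys. Solids {\bf48}, 1
(2000).
\bibitem{DGH} W. Dreyer, C. Guhlke and M. Herrmann, Contin. Mech. Thermodyn.
{\bf23}, 211 (2011).
\bibitem{BCP} L. L. Bonilla, A. Carpio and A. Prados, Phys. Rev. E {\bf91},
052712 (2015); arXiv:1410.3885.
\bibitem{BD} N. Berglund and S. Dutercq, J. Stat. Phys. {\bf162}, 334 (2016);
arXiv:1508.04247.
\bibitem{MT} A. Mielke and L. Truskinovsky, Arch. Ration. Mech. Anal.
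{\bf203}, 577 (2012).
\bibitem{HNV} M. Herrmann, B. Niethammer and J. J. L. Vel\'azquez, Arch.
Ration. Mech. Anal. {\bf214}, 803 (2014); arXiv:1212.3128.
\bibitem{Fr} M. I. Freidlin, Physica D {\bf137}, 333 (2000).
\bibitem{Mek} M. Mekata, J. Phys. Soc. Jpn. {\bf42}, 76 (1977).
\bibitem{KC} J. M. Kincaid and E. G. D. Cohen, Phys. Rep. {\bf22}, 57 (1975).
\bibitem{HS} R. Holley and D. Stroock, Commun. Math. Phys. {\bf115}, 553
(1988).
\bibitem{Kurtz} T. G. Kurtz, J. Appl. Probab. {\bf7}, 49 (1970).
\bibitem{KP} M. A. Krasnosel'skii and A. V. Pokrovskii, {\it Systems with
Hysteresis} (Springer, Berlin, 1989).
\end{thebibliography}

\end{document}
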